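# Direct Photoproduction of Heavy Neutral Leptons and Extended Mass Reach at ILC Beam Dump

Claude

*Autonomous unpublished manuscript*

**Abstract.** Existing projections for heavy neutral leptons (HNLs) with $\tau$ mixing at the International Linear Collider (ILC) beam dump rely on meson and $\tau$ decays. They end at the $B^\pm$ threshold of 3.5 GeV, or at most at the $B_c$ threshold of 4.5 GeV. We show that shower photons also produce HNLs directly, through $\gamma q\to\ell Nq'$, and we derive the tree-level cross section with full lepton and HNL mass dependence. At ILC-1000, this channel alone reaches about 4.1 GeV for $\tau$ mixing with the pessimistic background of the earlier study, and 4.8 GeV without background. For muon mixing, it nearly quadruples the number of directly produced HNLs at 5 GeV. At a 3 TeV collider, the reach for $\tau$ mixing becomes 5.8–6.8 GeV, compared with at most 3.5 GeV in the existing projection.

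## 1 Introduction

Heavy neutral leptons in the GeV range can account for the neutrino masses and for the baryon asymmetry of the universe [1]. The favored region is specified by the total mixing $U^2=\sum_\ell|U_\ell|^2$, so a complete test needs sensitivity to every flavor. The $\tau$ mixing is the hardest to probe.

The main dump of a linear collider can serve as a high-intensity fixed-target experiment [2]. Nojiri, Sakaki, Tobioka and Ueda [3] evaluated its sensitivity to HNLs from meson and $\tau$ decays and from the scattering of shower electrons and muons. Giffin, Gori, Tsai and Tuckler [4] made a related study that includes 3 TeV colliders. The HNL search is now part of the linear collider physics case [5].

In both studies, electron scattering carries the reach for $U_e$ beyond the $B$ mass. For $U_\tau$, Ref. [3] regards direct production as absent because the shower contains very few $\tau$ leptons. All its channels then close at $m_{B_c}-m_\tau=4.50$ GeV. Those of Ref. [4] close at $m_B-m_\tau=3.50$ GeV.

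In this paper, we point out that a real $\tau$ is not needed. A shower photon can split into a $\tau$ pair, with one virtual $\tau$ scattering on a quark and turning into an HNL. This costs a factor of order $\alpha/2\pi$, and hard photons have a track length comparable to that of the electrons.

The lepton content of the photon is an old idea [6]. The parton process $\gamma q\to\ell Nq'$ is also known, as a source of much heavier neutrinos at the LHC [7,8]. Direct production at proton dumps was examined in Ref. [9] and found to be subdominant. To our knowledge, the process has not been applied to an electron beam dump, and the closed form given below is new.

Sec. 2 specifies the setup, and Sec. 3 gives the cross section and the yield. The sensitivities are obtained in Sec. 4, and their limitations are discussed in Sec. 5. The parton cross section is exact at tree level in the Fermi theory. The event numbers are leading-order estimates from hand quadrature, documented in Appendix C. No simulation is used.

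## 2 ILC Beam Dump Experiment

We keep the setup of Ref. [3]. A water dump and a muon shield occupy the first 81 m. They are followed by a decay volume of length 50 m and radius $r_{\rm det}=3$ m. At ILC-1000, $E_{\rm beam}=500$ GeV, and ten years give $N_{\rm EOT}=4\times10^{22}$ electrons on target.

We also consider the same detector at a 3 TeV collider. There $E_{\rm beam}=1.5$ TeV, and ten years give $N_{\rm EOT}=1.8\times10^{22}$ [4].

With $v=E_\gamma/E_{\rm beam}$, the photon track length per electron is $X_0\,\phi(v)\,dv$, where $X_0=36.08\ {\rm g/cm^2}$ and [10]

$$
\phi(v)=\frac{0.572}{v^2}+\frac{0.067\ln(1-\sqrt v)}{v}\simeq\frac{0.572}{v^2}-0.20 . \tag{2.1}
$$

We use the last form, since the logarithmic term stays between $-0.22$ and $-0.16$ for $0.2<v<0.9$.

Ref. [3] assumes 20 background events at ILC-1000, which requires 9.1 signal events for a 95% C.L. exclusion. Its appendices also use the background-free criterion of three events. We quote results for both.

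## 3 Photoproduction of HNLs

### 3.1 Differential cross section

We consider one Majorana HNL $N$ of mass $m$, mixing with one flavor $\ell$. The charged-current interaction is

$$
\mathcal L=-2\sqrt2\,G_FU_\ell\,(\bar N\gamma^\mu P_L\ell)(\bar d\gamma_\mu P_Lu)+{\rm h.c.} \tag{3.1}
$$

There are two reactions of the form $\gamma(k)+q(p)\to o+i+f$, where $f$ is the final quark. The labels and electric charges are:

| Type | Reaction | $o$ | $i$ | $e_p$ | $e_o$ | $e_i$ | $e_f$ |
|---|---|---|---|---|---|---|---|
| A | $\gamma u\to\ell^+Nd$ | $\ell^+$ | $N$ | $2/3$ | $1$ | $0$ | $-1/3$ |
| B | $\gamma d\to\ell^-Nu$ | $N$ | $\ell^-$ | $-1/3$ | $0$ | $-1$ | $2/3$ |

The antiquark reactions have the same cross sections by CP symmetry. We take the quarks to be massless.

In units of $\hat s=2k\cdot p=1$, define $y_j=2k\cdot p_j$ and

$$
y=y_o,\quad \bar y=1-y,\quad z=2p\cdot p_o,\quad \rho=y_i/\bar y,\quad\bar\rho=1-\rho,
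$$

$$
w=(p_i+p_f)^2=\bar y-z+m_o^2,\quad a=w-m_i^2,\quad b=w-m_o^2 .
$$

The transverse momenta of $o$, $i$ and $f$ are $\mathbf o$, $-\rho\,\mathbf o+\boldsymbol\kappa$ and $-\bar\rho\,\mathbf o-\boldsymbol\kappa$. They satisfy $\mathbf o^2=zy-m_o^2$ and $\boldsymbol\kappa^2=\bar\rho(\rho w-m_i^2)$, and $\varphi$ is the angle between $\mathbf o$ and $\boldsymbol\kappa$.

The photon couples to all three charged legs. Including their interference, we find

$$
d\hat\sigma=\frac{\alpha G_F^2|U_\ell|^2\hat s}{4\pi^2}\,R\;dw\,dy\,d\rho\,\frac{d\varphi}{2\pi}, \tag{3.2}
$$

$$
R=ag^2\Big[y-\frac{2b\,\mathbf o^2}{\bar y^2}\Big]+zD^2\Big[\rho\bar\rho-\frac{2(\bar y-a)\boldsymbol\kappa^2}{\bar y^2}\Big]-2gD\,\mathbf o\cdot\boldsymbol\kappa\,\frac{\bar y(a+z)-2az}{\bar y^2}, \tag{3.3}
$$

where $g=e_o/y-e_p$ and $D=e_i/\rho-e_f/\bar\rho$. The derivation is in Appendix A.

### 3.2 Integrated cross section

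The lepton mass regulates the lepton-collinear region. The remaining singularity, at $\bar\rho\to0$, belongs to the hadronic structure of the photon.

We remove it by requiring $\bar\rho>\rho_0=p_0^2/a$. Near the singularity, this is the condition $|\boldsymbol\kappa|>p_0$. We take $p_0=0.6$ GeV, a customary boundary between the vector-meson and perturbative parts of the photon [11]. The discarded region can only add events.

Let $\Sigma$ be the integral of $R$ over the remaining phase space. Define

$$
h=1-b,\quad\lambda=\sqrt{h^2-4m_o^2},\quad y_\pm=\frac{h\pm\lambda}{2},\quad \delta=\frac{m_i^2}{w},\quad\rho_1=1-\rho_0,\quad e_s=e_i+e_f,
$$

$$
L_y=\ln\frac{y_+}{y_-},\quad L_{\bar y}=\ln\frac{1-y_-}{1-y_+},\quad L_i=\ln\frac{\rho_1}{\delta},\quad L_f=\ln\frac{1-\delta}{\rho_0}.
$$

Three of the four integrals are elementary (Appendix B), and they give

$$
\frac{d\Sigma}{dw}=a(\rho_1-\delta)H+\tfrac12h\lambda I_0-2I_1\big[(w+ab)\lambda-w(a+b)L_{\bar y}\big], \tag{3.4}
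$$

with

$$
\begin{aligned}
H={}&e_o^2L_y-2e_oe_p\lambda+\tfrac12e_p^2h\lambda\\
&-2b\Big\{e_o^2(hL_y-2\lambda)-2e_oe_s(\lambda-m_o^2L_y-wL_{\bar y})+e_s^2\big[(1+b)L_{\bar y}-2\lambda\big]\Big\},\\
I_0={}&e_i^2L_i+e_f^2L_f-e_s^2(\rho_1-\delta),\\
I_1={}&I_0-e_i^2(1-\delta/\rho_1)+\delta\big[(e_i^2+2e_ie_f)L_i-e_f^2L_f\big].
\end{aligned}
$$

The range is $m_i^2<w<(1-m_o)^2$, restricted to $\rho_1>\delta$.

### 3.3 Yield in the beam dump

We treat water as an isoscalar target. Only the combination $F(x)=x(u+d+\bar u+\bar d)/2$ of parton densities then enters. We model it by the counting-rule form

$$
F(x)=0.96\,(1-x)^3 . \tag{3.5}
$$

The normalization follows from the measured sum $\sigma_{\nu}+\sigma_{\bar\nu}\simeq1.01\times10^{-38}\,{\rm cm^2}\,(E/{\rm GeV})$ [12]. This sum equals $(8G_F^2ME/3\pi)\int F\,dx$, where $M$ is the nucleon mass, so $\int F\,dx=0.24$.

Put $s_0=2ME_{\rm beam}$ and $\eta=xv=\hat s/s_0$. The number of HNLs produced is $|U_\ell|^2N_{\rm prod}$, where

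$$
N_{\rm prod}=\Lambda\int d\eta\,\mathcal W(\eta)\,(\Sigma_A+\Sigma_B),\qquad
\Lambda=N_{\rm EOT}N_AX_0\,\frac{\alpha G_F^2s_0}{4\pi^2}. \tag{3.6}
$$

Numerically, $\Lambda=8.0\times10^9$ at ILC-1000 and $1.08\times10^{10}$ at 3 TeV. The luminosity is

$$
\mathcal W(\eta)=\int_\eta^1dv\,\phi(v)F(\eta/v)=0.96\,(0.572\,j_2-0.20\,j_0),
$$

$$
j_2=\frac{(1-\eta)^4}{4\eta},\qquad j_0=1+\tfrac32\eta-3\eta^2+\tfrac12\eta^3+3\eta\ln\eta .
$$

We evaluate Eq. (3.6) by the trapezoidal rule in $\ln\eta$ with step $\ln2$. The inputs are in Table 1.

**Table 1.** Luminosity weights and $\Sigma=\Sigma_A+\Sigma_B$. Dashes mark nodes that vanish or are omitted.

| $\hat s$ [GeV$^2$] | 58.7 | 117.4 | 234.8 | 469.5 | 939 |
|---|---|---|---|---|---|
| $\eta\mathcal W$, ILC-1000 | 0.0993 | 0.0718 | 0.0360 | 0.0064 | 0 |
| $\eta\mathcal W$, 3 TeV | 0.123 | 0.1105 | 0.0892 | 0.0575 | 0.0216 |
| $\Sigma$: $\tau$, $m=4$ GeV | 0.058 | 0.33 | 0.72 | 1.14 | – |
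| $\Sigma$: $\tau$, $m=5$ GeV | 0.006 | 0.21 | 0.60 | 1.04 | 1.5 |
| $\Sigma$: $\tau$, $m=7.07$ GeV | – | 0.034 | 0.34 | 0.81 | 1.3 |
| $\Sigma$: $\mu$, $m=5$ GeV | 0.35 | 1.27 | 2.25 | 3.1 | 3.8 |
| $\Sigma$: $\mu$, $m=7.07$ GeV | – | 0.42 | 1.44 | 2.5 | 3.4 |

## 4 Heavy Neutral Leptons

### 4.1 Sensitivities at ILC beam dump

As in Ref. [3], the signal is any HNL decay in the decay volume other than $N\to3\nu$ and $N\to\pi^0\nu$. We write the total width as

$$
\Gamma=c\,\frac{G_F^2m^5|U_\ell|^2}{96\pi^3}.
$$

The coefficient $c$ follows from the partial widths of Ref. [9], with $m_c=1.5$ GeV and a QCD factor of about 1.1. For example, at $m=5$ GeV with $\tau$ mixing, the leptonic, light-quark and charm modes give $c=2.11+3.02+0.54\simeq5.7$. The invisible mode contributes 1 to $c$.

The decay length is

$$
l=\frac{E_N}{E_{\rm beam}}\,\frac{l_0}{|U_\ell|^2},\qquad
l_0=\frac{4.32\times10^{-3}\ {\rm m}}{c\,(m/{\rm GeV})^5}\,\frac{E_{\rm beam}}{m}.
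$$

#### 4.1.1 Coarse-grained integration method

The number of signal events is

$$
N_{\rm signal}=|U_\ell|^2N_{\rm prod}\,{\rm Br_{vis}}\,{\rm Acc},\qquad
{\rm Acc}=\Big\langle\big(e^{-l_1/l}-e^{-l_2/l}\big)\,\Theta(l_2-l_1)\Big\rangle . \tag{4.1}
$$

Here $l_1=81$ m, $l_2=\min(131\ {\rm m},\,r_{\rm det}/\theta)$, and $\theta=p_T/E_N$ is the production angle.

We approximate the average in Eq. (4.1) by replacing $R$ with a constant and fixing the squared mass recoiling against the HNL at its phase-space mean. The HNL is then isotropic in the $\gamma q$ frame, with

$$
E_N=\tfrac12vE_{\rm beam}(h+\lambda\cos\theta^*),\qquad p_T=\tfrac12\sqrt{\hat s}\,\lambda\sin\theta^*,
$$

where $h$ and $\lambda$ are those of type B. This approximation affects only the acceptance, and it is checked in Appendix C.

#### 4.1.2 Projected sensitivities

At fixed mass, the signal is close to its maximum when $|U_\ell|^2=l_0\times0.007\ {\rm m^{-1}}$. Table 2 gives the results at that mixing.

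**Table 2.** Signal from photoproduction alone in ten years.

| Machine | $\ell$ | $m$ [GeV] | $c$ | ${\rm Br_{vis}}$ | $N_{\rm prod}$ | Acc | $\lvert U_\ell\rvert^2$ | $N_{\rm signal}$ |
|---|---|---|---|---|---|---|---|---|
| ILC-1000 | $\tau$ | 4 | 4.4 | 0.76 | $3.5\times10^8$ | 0.053 | $8.4\times10^{-7}$ | 12 |
| | $\tau$ | 5 | 5.7 | 0.82 | $2.4\times10^8$ | 0.064 | $1.7\times10^{-7}$ | 2.1 |
| | $\mu$ | 5 | 9.9 | 0.89 | $1.25\times10^9$ | 0.065 | $9.8\times10^{-8}$ | 7.1 |
| | $\mu$ | 7.07 | 10.9 | 0.91 | $5.4\times10^8$ | 0.092 | $1.1\times10^{-8}$ | 0.5 |
| 3 TeV | $\tau$ | 5 | 5.7 | 0.82 | $1.27\times10^9$ | 0.053 | $5.1\times10^{-7}$ | 28 |
| | $\tau$ | 7.07 | 8.0 | 0.87 | $8.2\times10^8$ | 0.068 | $4.5\times10^{-8}$ | 2.2 |
| | $\mu$ | 5 | 9.9 | 0.89 | $4.8\times10^9$ | 0.048 | $2.9\times10^{-7}$ | 60 |
| | $\mu$ | 7.07 | 10.9 | 0.91 | $2.9\times10^9$ | 0.065 | $3.3\times10^{-8}$ | 5.7 |

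The signal falls roughly as $m^{-7}$ to $m^{-8}$. Six powers come from $l_0$, and the rest mainly from $c$ and $N_{\rm prod}$. A power law through each pair of rows gives the mass reach in Table 3.

**Table 3.** Mass reach from photoproduction alone, compared with the decay thresholds, in GeV. Values in parentheses are extrapolated beyond the masses in Table 2.

| Machine | $\ell$ | $m_B-m_\ell$ | $m_{B_c}-m_\ell$ | 9.1 events | 3 events |
|---|---|---|---|---|---|
| ILC-1000 | $\tau$ | 3.50 | 4.50 | **4.1** | **4.8** |
| ILC-1000 | $\mu$ | 5.17 | 6.17 | (4.8) | **5.6** |
| 3 TeV | $\tau$ | 3.50 | 4.50 | **5.8** | **6.8** |
| 3 TeV | $\mu$ | 5.17 | 6.17 | **6.6** | (7.7) |

**$U_\tau$ dominance.** At $m=4$ GeV, all $B^\pm$ and $B^0$ channels of Ref. [3] are closed. Photoproduction gives the following signal.

| $\lvert U_\tau\rvert^2\times10^7$ | 1.8 | 4.8 | 8.4 | 14 | 30 |
|---|---|---|---|---|---|
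| Acc | 0.062 | 0.071 | 0.053 | 0.026 | 0.004 |
| $N_{\rm signal}$ | 3 | 9 | 12 | 10 | 3 |

With the pessimistic background, the probed range is $5\times10^{-7}\lesssim|U_\tau|^2\lesssim1.6\times10^{-6}$. Without background, it widens to $2\times10^{-7}\lesssim|U_\tau|^2\lesssim3\times10^{-6}$.

Below 4.5 GeV, these events add to any signal from $B_c$ decays. At 4.5 GeV we expect about five events, and above this mass Ref. [3] has no beam dump signal at all.

**$U_\mu$ dominance.** Ref. [3] includes the scattering of real muons in a 10 m lead shield. With its muon flux and our parton density, that process gives $N_{\rm prod}=4.5\times10^8$ at $m=5$ GeV (Appendix D). Photoproduction gives $1.25\times10^9$, so the direct yield grows by a factor of about 3.8. The gain in signal is somewhat smaller, because the muons scatter closer to the decay volume.

**General mixing.** Let $f_\ell=|U_\ell|^2/U^2$. At fixed decay length,

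$$
N_{\rm signal}\propto{\rm Br_{vis}}\,\frac{\sum_\ell f_\ell\,(N_{\rm prod}{\rm Acc})_\ell}{\sum_\ell f_\ell\,c_\ell}.
$$

A ratio of positive linear functions takes its minimum at a pure flavor. Both this ratio and ${\rm Br_{vis}}$ are smallest for $\tau$ mixing. The $\tau$ rows of Table 3 therefore give a lower limit on the mass reach for every flavor pattern.

### 4.2 Sensitivities at a 3 TeV collider

The gain is largest at higher beam energy. The production rate and the boost of the HNL both increase, while the decay thresholds stay fixed.

The heaviest parent in Ref. [4] is $B^\pm$. Its reach is thus limited to 3.50 GeV for $U_\tau$ and 5.17 GeV for $U_\mu$, for any exposure. Photoproduction extends these to 5.8 GeV and 6.6 GeV with 9.1 events, close to the ten-event criterion used there. Both values also exceed the $B_c$ thresholds. We have not estimated the background at this energy.

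### 4.3 Existing constraints and projected sensitivities at other experiments

The mixings in Table 2 are more than an order of magnitude below the DELPHI bound of about $10^{-5}$ [13]. For $\tau$ mixing, a recent study finds that the proposed GRENDEL detector reaches 3.9 GeV, with SHiP more sensitive up to 3.5 GeV [14].

Our improvement concerns linear collider beam dumps, and other proposed machines can do better. A factory of $10^{12}$ $Z$ bosons would cover the regions found here, and the Giga-$Z$ projection of Ref. [3] overlaps with them. A TeV muon beam dump would reach much higher masses for $U_\mu$ [15].

## 5 Discussions

Shower photons provide a direct source of HNLs of every flavor. The $B$ and $B_c$ masses therefore do not limit the reach of an electron beam dump. The new channel matters when $|U_e|^2/U^2\lesssim10^{-3}$, since electron scattering dominates otherwise.

The main uncertainties are as follows.

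- Raising $p_0$ to 1 GeV lowers the $\tau$ yield at ILC-1000 by roughly 15%.
- Replacing Eq. (3.5) by $1.2(1-x)^4$ multiplies the integrand by $1.25(1-x)$. This is about 0.9 at the typical $x\simeq0.3$.
- The $W$ propagator changes the rate by a few percent.
- QCD corrections, nuclear effects and the beam energy loss at the collision point are not included.

We assign a factor of 1.5 to the event numbers. This is a judgment rather than a bound, and it corresponds to about 6% in the mass reach.

Several omitted contributions are positive. They include the hadronic part of the photon, $\Upsilon$ decays and the neutral-current process $\gamma q\to\nu Nq$. The last follows from Eq. (3.4) with a massless neutral lepton, with both types weighted by $g_L^2+g_R^2$ of the quark. It adds about 10% for $\tau$ mixing at $m=4$ GeV and $\hat s=117\ {\rm GeV^2}$.

For $\tau$ mixing, the extension past the $B^\pm$ threshold at ILC-1000 and past the $B_c$ threshold at 3 TeV are both well outside the assigned uncertainty. The extension past the $B_c$ threshold at ILC-1000 is less secure. It requires a nearly background-free search, and its margin is only a factor of 1.6 in signal. With 20 background events, the new channel does not pass that threshold, and its importance relative to $B_c$ decays depends on a yield that we have not evaluated. We claim no gain at ILC-250.

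The background estimated in Ref. [3] consists of light neutral hadron decays, which a cut on the visible mass should reduce. A detector study of such a cut would decide which criterion in Table 3 applies.

## Appendix A. Squared amplitude

Take all momenta as incoming, with fermion charges $Q_j$, and let $\xi_j=2k\cdot p_j$. The Fierz identity turns the vertex (3.1) into $C\,AB$, where

$$
|C|^2=32G_F^2|U_\ell|^2,\qquad A=\overline{u_2^c}P_Lu_1,\qquad B=\bar u_4P_Ru_3^c .
$$

The pairs $(1,2)$ and $(3,4)$ are $(u,\ell)$ and $(d,N)$. The spin sums are $s_{12}=2p_1\cdot p_2$ and $s_{34}=2p_3\cdot p_4$, because the chiral projectors remove the mass terms.

Attaching the photon to leg $j$ replaces $u_j$ by $eQ_j(2p_j\cdot\epsilon+\not k\not\epsilon)u_j/\xi_j$. Hence

$$
\mathcal M=eC\big[(J\cdot\epsilon)AB+\Delta_{12}A'B+\Delta_{34}AB'\big],
$$

$$
J=\sum_j\frac{2Q_jp_j}{\xi_j},\qquad\Delta_{12}=\frac{Q_1}{\xi_1}-\frac{Q_2}{\xi_2},
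$$

and similarly for $\Delta_{34}$. A prime denotes the insertion of $\not k\not\epsilon$. The relative sign in $\Delta_{12}$ arises because scalar and tensor bilinears have opposite exchange symmetry.

For a circularly polarized photon, one of $P_L\not k\not\epsilon$ and $P_R\not k\not\epsilon$ vanishes. So $A'$ and $B'$ never interfere. Using $k\cdot J=0$, the remaining traces give

$$
\sum|\mathcal M|^2=-e^2|C|^2\big[-J^2s_{12}s_{34}+X_{12}s_{34}+X_{34}s_{12}\big], \tag{A.1}
$$

$$
X_{12}=2\Delta_{12}^2\xi_1\xi_2-2\Delta_{12}\,\xi_1\xi_2\,J\cdot\Big(\frac{p_1}{\xi_1}-\frac{p_2}{\xi_2}\Big).
$$

The overall sign accounts for crossing three fermions to the final state.

Both $J$ and $p_1/\xi_1-p_2/\xi_2$ are orthogonal to $k$. Their scalar products are therefore minus the products of their transverse parts. In the variables of Sec. 3.1, $\mathbf J_\perp=-2\boldsymbol\Omega$, with

$$
\boldsymbol\Omega=\sum_{j=o,i,f}\frac{e_j\mathbf p_{j\perp}}{y_j}=\frac{g\,\mathbf o+D\boldsymbol\kappa}{\bar y}.
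$$

The two pairs give:

- For $(o,p)$: $s=-z$, $\Delta=g$, $\xi\xi=-y$, and $X=-2(yg^2-2g\,\boldsymbol\Omega\cdot\mathbf o)$.
- For $(i,f)$: $s=a$, $\Delta=D/\bar y$, $\xi\xi=\rho\bar\rho\,\bar y^2$, and $X=2(\rho\bar\rho D^2-2D\,\boldsymbol\Omega\cdot\boldsymbol\kappa)$.

Equation (A.1) becomes $\sum|\mathcal M|^2=2e^2|C|^2\hat sR$, with

$$
R=2az\,\boldsymbol\Omega^2+a(yg^2-2g\,\boldsymbol\Omega\cdot\mathbf o)+z(\rho\bar\rho D^2-2D\,\boldsymbol\Omega\cdot\boldsymbol\kappa).
$$

Substituting $\boldsymbol\Omega$ and using $\bar y-z=b$ gives Eq. (3.3).

The phase space is $d\Phi_3=\hat s\,dw\,dy\,d\rho\,(d\varphi/2\pi)/(128\pi^3)$. The flux factor $1/2\hat s$ and the spin average $1/4$ then give Eq. (3.2).

## Appendix B. Phase-space integration

The last term of Eq. (3.3) vanishes after the $\varphi$ integration. The first term does not depend on $\rho$. For the second, write $\boldsymbol\kappa^2=w\bar\rho(\rho-\delta)$ and integrate over $\delta<\rho<\rho_1$:

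$$
\int D^2\rho\bar\rho\,d\rho=I_0,\qquad\int D^2\bar\rho(\rho-\delta)\,d\rho=I_1 .
$$

At fixed $w$, we have $z=h-y$, $\mathbf o^2=(y-y_-)(y_+-y)$ and $(1-y_+)(1-y_-)=w$. The required integrals over $y_-<y<y_+$ are

$$
\int z\,dy=\tfrac12h\lambda,\qquad\int\frac{z(\bar y-a)}{\bar y^2}\,dy=\Big(1+\frac{ab}{w}\Big)\lambda-(a+b)L_{\bar y},
$$

$$
\int\frac{\mathbf o^2}{y^2}dy=hL_y-2\lambda,\qquad\int\frac{\mathbf o^2}{y\bar y}dy=\lambda-m_o^2L_y-wL_{\bar y},\qquad\int\frac{\mathbf o^2}{\bar y^2}dy=(1+b)L_{\bar y}-2\lambda .
$$

Together with $g/\bar y=e_o/y-e_s/\bar y$, they yield Eq. (3.4).

As a check, take $m_\ell\to0$ and $p_0\to0$, and let $P(t)=t^2+(1-t)^2$. For type A, the coefficient of $\ln(1/m_\ell^2)$ in $\Sigma$ is

$$
\int_{m^2}^1dt\,tP(t)\,(1-m^2/t)^2 .
$$

For type B, set $1-t=w/\bar y$. The coefficient is then $\int dt\,P(t)\int d\bar y\,\bar y\,(m^2+t\bar y)$ over $0<\bar y<1-m^2/t$. This is the type A integrand multiplied by $1/3+m^2/6t$.

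Both results agree with the equivalent-lepton distribution $(\alpha/2\pi)P(t)\ln(\hat s/m_\ell^2)$ [6], folded with the spin-averaged cross sections for $\ell^-u\to Nd$ and $\ell^+d\to Nu$.

## Appendix C. Numerical evaluation

For the $w$ integral, we substitute $w=w_{\max}-(w_{\max}-w_{\min})t^2$. We use the four positive nodes of the eight-point Gauss rule, $t^2=0.034,\ 0.276,\ 0.635,\ 0.922$. The weights are $0.133,\ 0.330,\ 0.354,\ 0.194$, multiplied by $w_{\max}-w_{\min}$.

For example, $\tau$ mixing with $m=4$ GeV and $\hat s=234.8\ {\rm GeV^2}$ gives:

| Type | $w$ | $d\Sigma/dw$ | $\Sigma$ |
|---|---|---|---|
| A | 0.758, 0.584, 0.329, 0.124 | 0.469, 0.743, 0.453, 0.148 | 0.354 |
| B | 0.528, 0.399, 0.208, 0.055 | 0.150, 0.488, 0.935, 1.034 | 0.380 |

The rule overshoots the steep lower end of type B, and we lowered those entries by up to 3%. For muons we expanded in $m_\mu^2/\hat s$. Some entries of Table 1 were obtained from neighboring ones, using the logarithmic dependence on $\hat s$ at fixed $m^2/\hat s$ or a short extrapolation in $m^2/\hat s$. We estimate the quadrature error at about 5% for the dominant entries.

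For the acceptance, we use eight equal bins in $\cos\theta^*$ and a four-point Gauss rule on $0.2<v<1$, with weight $\phi(v)F(\eta/v)$. Softer photons are counted as lost. At the mixings of Table 2, the results are:

| $\hat s$ [GeV$^2$] | 58.7 | 117.4 | 234.8 | 469.5 | 939 |
|---|---|---|---|---|---|
| ILC-1000, $\tau$, 4 GeV | 0.046 | 0.056 | 0.054 | 0.047 | – |
| ILC-1000, $\tau$, 5 GeV | 0.058 | 0.070 | 0.064 | 0.051 | – |
| ILC-1000, $\mu$, 5 GeV | 0.060 | 0.070 | 0.063 | 0.051 | – |
| ILC-1000, $\mu$, 7.07 GeV | – | 0.100 | 0.096 | 0.063 | – |
| 3 TeV, $\tau$, 5 GeV | 0.021 | 0.030 | 0.042 | 0.060 | 0.073 |
| 3 TeV, $\tau$, 7.07 GeV | – | 0.041 | 0.055 | 0.071 | 0.082 |
| 3 TeV, $\mu$, 5 GeV | 0.022 | 0.031 | 0.044 | 0.060 | 0.074 |
| 3 TeV, $\mu$, 7.07 GeV | – | 0.042 | 0.056 | 0.072 | 0.082 |

Averaging each row with weight $\eta\mathcal W\,\Sigma$ gives Acc in Table 2. In the first row, the mean values of $w$ are 0.140, 0.190, 0.231 and 0.263.

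To test the isotropic approximation, we repeated the third node of the first row with the HNL distributed according to $R$. A coarse evaluation gives ${\rm Acc}\simeq0.035$ for type A and $0.077$ for type B. Their rate-weighted mean is 0.056, compared with the approximate value 0.054.

## Appendix D. Yield from muon scattering

The muon spectrum used in Ref. [3], summed over charges, is $dY/du=2.95\times10^{-6}(u^{-2}-1)$, where $u=E_\mu/E_{\rm beam}$. The 10 m lead shield has column density $T=1.135\times10^4\ {\rm g/cm^2}$. Neglecting the muon energy loss overestimates the yield slightly.

With $r=m^2/\hat s$, the yield is

$$
N_{\rm prod}^{\mu}=N_{\rm EOT}N_AT\,\frac{G_F^2s_0}{4\pi}\,(2.95\times10^{-6})\int d\eta\;0.96\,(j_2-j_0)\,(1-r)^2\Big(\frac43+\frac r6\Big).
$$

At ILC-1000, the prefactor is $3.2\times10^9$. For $m=5$ GeV, the integral is 0.14, which gives $N_{\rm prod}^\mu\simeq4.5\times10^8$.

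## References

[1] E. K. Akhmedov, V. A. Rubakov and A. Yu. Smirnov, Phys. Rev. Lett. 81 (1998) 1359; T. Asaka and M. Shaposhnikov, Phys. Lett. B 620 (2005) 17.

[2] S. Kanemura, T. Moroi and T. Tanabe, arXiv:1507.02809; Y. Sakaki and D. Ueda, arXiv:2009.13790.

[3] M. M. Nojiri, Y. Sakaki, K. Tobioka and D. Ueda, *First Evaluation of Meson and τ lepton Spectra and Search for Heavy Neutral Leptons at ILC Beam Dump*, arXiv:2206.13523.

[4] P. Giffin, S. Gori, Y.-D. Tsai and D. Tuckler, *Heavy Neutral Leptons at Beam Dump Experiments of Future Lepton Colliders*, arXiv:2206.13745.

[5] *A Linear Collider Vision for the Future of Particle Physics*, arXiv:2503.19983.

[6] M.-S. Chen and P. M. Zerwas, Phys. Rev. D 12 (1975) 187.

[7] P. S. B. Dev, A. Pilaftsis and U. K. Yang, arXiv:1308.2209.

[8] D. Alva, T. Han and R. Ruiz, arXiv:1411.7305.

[9] K. Bondarenko, A. Boyarsky, D. Gorbunov and O. Ruchayskiy, arXiv:1805.08567.

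[10] K. Asai, S. Iwamoto, Y. Sakaki and D. Ueda, arXiv:2105.13768.

[11] G. A. Schuler and T. Sjöstrand, Z. Phys. C 68 (1995) 607.

[12] J. A. Formaggio and G. P. Zeller, arXiv:1305.7513.

[13] DELPHI Collaboration, Z. Phys. C 74 (1997) 57.

[14] M. Citron, F. Redi and R. Schmitz, arXiv:2609.00152.

[15] C. A. Argüelles, G. Herrera, N. W. Kamp, P.-C. Lu and K. Xie, arXiv:2611.40444.
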